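\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[numbers,square,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Util}{\operatorname{Util}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\RD}{\textsc{RandomDictator}}
\newcommand{\AP}{\textsc{AnchoredPlurality}}
\newcommand{\RL}{\textsc{ReciprocalLottery}}
\newcommand{\CC}{\textsc{ChainCover}}
\newcommand{\RS}{\textsc{ReciprocalScore}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openq}{Open Question}
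\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\textbf{Utilitarian Distortion Under Known and Unknown\\ Candidate Embeddings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear social choice, voters and candidates are vectors in the $d$-dimensional simplex, utilities are inner products, and voters report only rankings. Ge, Kehne, and Vorobeychik showed that distortion in this model can be bounded in terms of $d$ alone. They found the optimal order, $\Theta(\sqrt d)$, for randomized rules that know the candidate vectors, and left gaps for rules that are deterministic, that do not know the vectors, or both. We address all three cases. For randomized rules that see only rankings, the optimal distortion is $\Theta(\sqrt{d\log d})$. This improves both the previous $O(d)$ upper bound and the previous $\Omega(\sqrt d)$ lower bound, and shows that hiding the vectors costs a factor of order $\sqrt{\log d}$. For deterministic rules that know the vectors, we lower the upper bound from $O(d^3)$ to $d^2$, which is optimal up to a constant. For deterministic rules that see only rankings, no upper bound in terms of $d$ was known. We show that the optimal distortion lies between $d\,2^{d-2}$ and $d^2\,2^{d+2}$, so it is finite but exponential, with base exactly $2$. We also show that Random Dictator has distortion $\Theta(d^{3/2})$. Thus a rule that may randomize loses little by not knowing the representation of the candidates, while a deterministic rule loses an exponential factor.
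\end{abstract}

\section{Introduction}

A voting rule that receives rankings cannot tell how strongly voters hold their preferences. \emph{Distortion}, due to \citet{procaccia2006}, measures the resulting loss: it is the largest possible ratio of the best achievable social welfare to the welfare that the rule obtains. When each voter's utilities for the $m$ candidates sum to one, the optimal distortion is $\Theta(m^2)$ for deterministic rules~\citep{caragiannis2011,caragiannis2017} and $\Theta(\sqrt m)$ for randomized rules~\citep{boutilier2015,ebadian2024}.

These guarantees say little when the candidates are, for example, all responses that a language model could give to a prompt. Such candidates are very numerous, but they are commonly described by a much smaller number $d$ of features, in which utilities are assumed to be linear~\citep{ge2024}. \citet{ge2026} introduced distortion to this setting and asked how far $d$ can take the place of $m$. Their model contains the unit-sum model with $d$ candidates, so $\sqrt d$ and $d^2$ are the best orders one can hope for. They attained $O(\sqrt d)$ with a randomized rule that is given the feature vectors of the candidates.

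The other cases remained open. Their deterministic rule, which also needs the feature vectors, guarantees $O(d^3)$. Without the vectors, they obtained $O(d)$ by randomizing, and gave no deterministic guarantee in terms of $d$. The case of unknown vectors is of particular interest for AI alignment. The features that people respond to need not be those that a model has learned, and a rule that reads only rankings is valid for every representation of the given dimension at once.

We determine what can be achieved in each case. With known vectors, $d$ replaces $m$ at no asymptotic cost, for deterministic rules too. With unknown vectors it does not: randomized rules lose a factor $\Theta(\sqrt{\log d})$, and deterministic rules lose an exponential factor.

\subsection{Our Contributions}

We call a rule \emph{embedding-aware} if it is given the candidate vectors, and \emph{ordinal} if it is given only the rankings and $d$. Table~\ref{tab:results} lists the bounds, and \S\ref{sec:prelims} defines the model and the rules. All upper bounds hold for any number of voters and candidates.

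\paragraph{Tight Bounds for Randomized Ordinal Rules.}
The rule \RL{} has distortion at most $\sqrt{8d\ln(2d)}$ (Theorem~\ref{thm:rl}), and every ordinal rule has distortion $\Omega(\sqrt{d\log d})$ (Theorem~\ref{thm:rand-lb}). In particular, the $O(\sqrt d)$ guarantee of \citet{ge2026} cannot be obtained from rankings alone.

\paragraph{Near-Tight Bounds for Deterministic Ordinal Rules.}
The rule \CC{} has distortion at most $d^2 2^{d+2}$ (Theorem~\ref{thm:cc}), and no deterministic ordinal rule does better than $d\,2^{d-2}$ (Theorem~\ref{thm:det-lb}). These bounds differ by a factor of $16d$, which we do not remove. We do not know how to compute \CC{} in polynomial time, so we also give an efficient rule, \RS{}, with distortion at most $4d^2e^{d+1}$ (Theorem~\ref{thm:rs}).

\paragraph{Tight Bounds for \AP{} and \RD.}
The deterministic embedding-aware rule \AP{} has distortion at most $d^2$ (Theorem~\ref{thm:ap}), matching the known lower bound up to a constant. \RD{} has distortion at most $d^{3/2}$ (Theorem~\ref{thm:rd}), which is also tight up to a constant.

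\paragraph{Technical Overview.}
Every embedding has a lottery, which we call its \emph{anchor}, that gives each voter utility at least $1/d$. An ordinal rule cannot find the anchor, but it can find a lottery that is stable against every challenger, and hence against the anchor. We measure stability by the reciprocal of the challenger's quantile in a voter's ranking, truncated at a level that depends on $d$ and not on $m$. A pointwise inequality turns this ordinal guarantee into a welfare guarantee of $\Omega(1/(d\log d))$. For the matching lower bound, we arrange $\Theta(\log d)$ groups of candidates in a cycle and let each voter rank them at geometrically growing scales. The adversary then spends a constant fraction of the dimensions on a single group, which the rankings do not reveal.

For deterministic ordinal rules, we show that the voters split into $d$ hidden classes, within which everyone values everyone else's first choice. Any $d+1$ voters include two from one class. A knockout process produces sequences of voters in which such a coincidence forces some member to value a designated candidate, and Tur\'an's theorem shows that some candidate has many such sequences.

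\paragraph{Comparison with Classical Distortion.}
The proofs of Theorems~\ref{thm:rand-lb} and~\ref{thm:det-lb} place every candidate at a vertex of the simplex. Each instance is therefore a unit-sum election on at most $d$ alternatives in which some alternatives appear as several clones. So our results also determine the cost of undisclosed cloning in the classical model: $\sqrt d$ becomes $\sqrt{d\log d}$, and $d^2$ becomes $2^d$ up to a polynomial factor. Neither conclusion depends on how voters break ties (Appendix~\ref{app:ties}).

\begin{table}[t]
\centering
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{lccc}
\toprule
\textbf{Rules} & \textbf{Upper Bound} & \textbf{Lower Bound} & \textbf{Previously}~\citep{ge2026}\\
\midrule
Aware, randomized & $O(\sqrt d)$~\citep{ge2026} & $\Omega(\sqrt d)$~\citep{boutilier2015} & $\Theta(\sqrt d)$\\[3pt]
Aware, deterministic & $d^2$ (Thm~\ref{thm:ap}) & $\Omega(d^2)$~\citep{caragiannis2017} & $\Omega(d^2)$, $O(d^3)$\\[3pt]
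Ordinal, randomized & $\sqrt{8d\ln(2d)}$ (Thm~\ref{thm:rl}) & $\Omega(\sqrt{d\log d})$ (Thm~\ref{thm:rand-lb}) & $\Omega(\sqrt d)$, $O(d)$\\[3pt]
Ordinal, deterministic & $d^2\,2^{d+2}$ (Thm~\ref{thm:cc}) & $d\,2^{d-2}$ (Thm~\ref{thm:det-lb}) & $\Omega(d^2)$, no upper bound\\[3pt]
\RD & $d^{3/2}$ (Thm~\ref{thm:rd}) & $\Omega(d^{3/2})$~\citep{ebadian2023,gkatzelis2023} & $\Omega(d)$, $O(d^3)$\\
\bottomrule
\end{tabular}
\caption{Distortion for linear utilities in dimension $d$. The first four rows concern the best rule in each class. The lower bounds given by citation are inherited from the unit-sum model.}
\label{tab:results}
\end{table}

\subsection{Related Work}

\paragraph{Linear Social Choice.}
\citet{ge2024} studied axioms for aggregating rankings into a linear reward function. The distortion model that we use, and the earlier bounds in the last column of Table~\ref{tab:results}, are from \citet{ge2026}. They also proved that some lottery gives every voter utility $1/d$, using an information projection. Lemma~\ref{lem:anchor} is a version of this fact with small support. Later work considers what can be learned about a linear population from few queries per voter~\citep{ge2026queries}.

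\paragraph{Stable Lotteries and Distortion.}
\citet{cheng2020} proved that stable lotteries over committees exist, and \citet{ebadian2024} used them to obtain $O(\sqrt m)$ distortion. The latter paper also applies the minimax theorem to reciprocal quantiles to obtain $O(\log m)$ proportional fairness, and shows that this order is optimal. Related notions of stability, including ones defined by a general function of the quantile, have been developed for metric distortion~\citep{charikar2025,shah2026,cai2026}. Our existence lemma (Lemma~\ref{lem:stable}) is the minimax argument from this line of work. What we add is its use against the hidden anchor, which bounds welfare from below independently of $m$. Our randomized lower bound incorporates the $\Omega(\sqrt m)$ gadget of \citet{boutilier2015}.

\paragraph{Guarantees for Large Candidate Sets.}
\citet{golz2025} remove the dependence on $m$ in another way. They assume Bradley--Terry noise and bound win probabilities by affine functions of the utilities. Lemma~\ref{lem:linearize} has a similar role for us, although our rankings are noiseless. The sensitivity of alignment methods to near-duplicate candidates is studied by \citet{procaccia2025}. See \citep{anshelevich2021} for a survey of distortion.

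\section{Preliminaries}
\label{sec:prelims}

There are $n$ voters, forming a set $V$, and $m$ candidates, forming a set $C$. We write $\Delta_d$ for the set of nonnegative vectors in $\mathbb{R}^d$ with coordinate sum $1$, and $\e_1,\dots,\e_d$ for its vertices. A \emph{lottery} is a probability distribution on $C$.

\subsection{Linear Utilities}

We use the model of \citet{ge2026}.

\begin{definition}[Embedding]
An embedding in dimension $d$ assigns a vector $\x_c\in\Delta_d$ to each candidate $c$ and a vector $\y_v\in\conv\{\x_c:c\in C\}$ to each voter $v$. The utility of $v$ for $c$ is $u_v(c)=\langle \y_v,\x_c\rangle\in[0,1]$.
\end{definition}

Different candidates may have the same vector. The condition on $\y_v$ is the \emph{expressiveness} assumption of~\citep{ge2026}; it rules out voters who have no use for any candidate. Each voter reports a strict ranking $\succ_v$ of $C$, with first choice $\tp(v)$. We write $a\succeq_v b$ if $a\succ_v b$ or $a=b$. The profile of rankings is \emph{consistent} with an embedding if $a\succ_v b$ implies $u_v(a)\ge u_v(b)$.

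For a lottery $p$, let $u_v(p)=\sum_c p(c)u_v(c)$. The welfare of a candidate or lottery is $\Util(\cdot)=\frac1n\sum_v u_v(\cdot)$, which is at most $1$.

\begin{lemma}[Anchor]
\label{lem:anchor}
There is a lottery $\lambda$, determined by the candidate vectors and supported on at most $d$ candidates, such that $u_v(\lambda)\ge 1/d$ for every voter $v$. In particular, $u_v(\tp(v))\ge 1/d$.
\end{lemma}

\begin{proof}
Let $\x^*$ be the point of least Euclidean norm in $K=\conv\{\x_c:c\in C\}$. Optimality gives $\langle \x^*,\y-\x^*\rangle\ge0$ for all $\y\in K$. Hence $\langle\y_v,\x^*\rangle\ge\|\x^*\|_2^2\ge1/d$, where the last step is Cauchy--Schwarz. Since $K$ lies in an affine space of dimension $d-1$, Carath\'eodory's theorem gives $\x^*=\sum_c\lambda(c)\x_c$ for a lottery $\lambda$ supported on at most $d$ candidates.
\end{proof}

We fix one such $\lambda$ for each list of candidate vectors and call it the \emph{anchor}.

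\subsection{Voting Rules}

An \emph{ordinal} rule maps a profile and the number $d$ to a lottery. An \emph{embedding-aware} rule also receives $(\x_c)_{c\in C}$. No rule receives the voter vectors. A rule is \emph{deterministic} if its output is always a single candidate. Choices left unspecified below may be made in any fixed way. Only the second rule is embedding-aware.

\begin{definition}[Random Dictator]
\RD{} returns $\tp(v)$ for a voter $v$ drawn uniformly from $V$.
\end{definition}

\begin{definition}[Anchored Plurality]
\AP{} deletes all candidates outside the support of the anchor and returns a plurality winner of the remaining election.
\end{definition}

The \emph{quantile} of candidate $c$ for voter $v$ under a lottery $p$ is
\[
r_v(c;p)=\sum_{a\succeq_v c}p(a).
\]
Given a continuous function $g$ on $[0,1]$, we say that $p$ is \emph{$g$-stable} if
\begin{equation}
\label{eq:stable}
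\frac1n\sum_{v\in V} g\big(r_v(c;p)\big)\le\int_0^1 g(r)\,dr\qquad\text{for every }c\in C.
\end{equation}

\begin{definition}[Reciprocal Lottery]
\label{def:rl}
Set $\eta=1/(4d^2-1)$ and $\tau=1/\sqrt{2d\ln(2d)}<1$, and let
\[
g_1(r)=\frac1{\eta+r},\qquad g_2(r)=\max\Big\{0,\,1-\frac r\tau\Big\}.
\]
\RL{} returns $(p_1+p_2)/2$, where $p_1$ is $g_1$-stable and $p_2$ is $g_2$-stable.
\end{definition}

Lemma~\ref{lem:stable} shows that $p_1$ and $p_2$ exist. For both functions, \eqref{eq:stable} is a system of $m$ convex constraints on $p$.

\begin{definition}[Chain Cover]
Let $a$ be the first choice of some voter. An \emph{$a$-chain} is a sequence of $d$ distinct voters $v_1,\dots,v_d$ such that $a\succeq_{v_s}\tp(v_t)$ whenever $s<t$. An \emph{$a$-cover} is a set of voters that contains every voter with first choice $a$ and at least one member of every $a$-chain. Let $\kappa(a)$ be the least size of an $a$-cover. \CC{} returns a first choice $a$ that maximizes $\kappa(a)$.
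\end{definition}

\begin{definition}[Reciprocal Score]
Set $\varepsilon=e^{-(d+1)}$, and let $\rho_v(a)$ be the fraction of voters $w$ with $\tp(w)\succ_v a$. \RS{} returns a candidate $a$ that maximizes
\[
S(a)=\frac1n\sum_{v\in V}\frac1{\varepsilon+\rho_v(a)}.
\]
\end{definition}

\subsection{Utilitarian Distortion}

\begin{definition}[Distortion]
The distortion of a rule $f$ in dimension $d$ is
\[
\D(f)=\sup\frac{\max_{c\in C}\Util(c)}{\Util(p)},
\]
where $p$ is the output of $f$. The supremum ranges over all finite $V$ and $C$, all embeddings in dimension $d$, and all consistent profiles.
\end{definition}

The numerator lies in $[1/d,1]$ by Lemma~\ref{lem:anchor}, and the ratio is infinite if $\Util(p)=0$. An embedding in a lower dimension can be padded with zeros, so a lower-bound construction may use fewer than $d$ coordinates.

\section{\RD}

We start with the simplest ordinal rule. For unit-sum utilities its distortion is $\Theta(m^{3/2})$~\citep{ebadian2023,gkatzelis2023}. The same order holds for linear utilities with $d$ in place of $m$.

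\begin{theorem}
\label{thm:rd}
The distortion of \RD{} is at most $d^{3/2}$. For $d\ge3$, it is at least $\frac15\lfloor d/3\rfloor^{3/2}$.
\end{theorem}

\begin{proof}
Write $\mathbf{t}_v=\x_{\tp(v)}$, and let $\E_v$ denote the average over voters. The output $p$ has welfare $\langle\E_v\y_v,\E_v\mathbf{t}_v\rangle$. Two applications of Cauchy--Schwarz, followed by $\sum_i\sqrt{z_i}\ge\sqrt{\sum_i z_i}$, give
\begin{align*}
\Util(p)&=\sum_{i=1}^d\E_v[y_{v,i}]\,\E_v[t_{v,i}]
\ge\sum_{i=1}^d\Big(\E_v\sqrt{y_{v,i}t_{v,i}}\Big)^2\\
&\ge\frac1d\Big(\E_v\sum_{i=1}^d\sqrt{y_{v,i}t_{v,i}}\Big)^2
\ge\frac1d\Big(\E_v\sqrt{u_v(\tp(v))}\Big)^2.
\end{align*}
The last average is at least $d^{-1/2}$ by Lemma~\ref{lem:anchor}. It is also at least $\Util(c)$ for any $c$, because $\sqrt{u_v(\tp(v))}\ge u_v(\tp(v))\ge u_v(c)$. Using each bound once yields $\Util(p)\ge d^{-3/2}\Util(c)$.

The lower bound is a unit-sum instance, included for completeness. Let $k=\lfloor d/3\rfloor$ and $q=\lceil\sqrt k\rceil$. Place candidates $a_i,b_i,z_i$, for $1\le i\le k$, at distinct vertices. For each $i$, there are $q$ voters with first choice $a_i$ whose vector is the average of the vertices of $a_i,z_1,\dots,z_k$. There is also one voter with first choice $b_i$ whose vector is the midpoint of the vertices of $b_i$ and $z_1$. The total utility is at least $k/2$ for $z_1$, is $q/(k+1)$ for each $a_i$, and is $1/2$ for each $b_i$. The rule returns some $b_i$ with probability $1/(q+1)$ and some $a_i$ otherwise. Its expected total utility is therefore at most $\frac q{k+1}+\frac1{2(q+1)}\le\frac5{2\sqrt k}$.
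\end{proof}

\section{\AP}

The deterministic rule of \citet{ge2026} runs plurality on a shortlist of $d$ candidates, one maximizing each coordinate. Their analysis offers each voter utility $1/d^2$ from her favorite on that list. The support of the anchor is no longer, and it offers her $1/d$.

\begin{theorem}
\label{thm:ap}
The distortion of \AP{} is at most $d^2$. For $d\ge3$, every deterministic rule, embedding-aware or not, has distortion at least $d(d-2)/2$.
\end{theorem}

\begin{proof}
At most $d$ candidates remain after the deletion, so the winner $a$ is the favorite remaining candidate of at least $n/d$ voters. Each of them has $u_v(a)\ge u_v(\lambda)\ge1/d$. Thus $\Util(a)\ge1/d^2$.

The lower bound is the classical one for unit-sum utilities~\citep{caragiannis2011,caragiannis2017}, which we recall. Place candidate $c\in\{1,\dots,d\}$ at $\e_c$. Voter $i\in\{1,\dots,d-1\}$ ranks $i$ first and $d$ second. If the rule returns $d$, take $\y_i=\e_i$ for all $i$, so that the winner has welfare $0$. If it returns $i<d$, take $\y_i=(1/d,\dots,1/d)$ and $\y_j=(\e_j+\e_d)/2$ for $j\ne i$. Then $i$ has total utility $1/d$, while $d$ has total utility at least $(d-2)/2$.
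\end{proof}

\section{\RL}

We return to ordinal rules, which have no access to the anchor. The upper bound rests on three lemmas. The first is the minimax argument of~\citep{ebadian2024,charikar2025,shah2026}, in the form that we need.

\begin{lemma}[Existence]
\label{lem:stable}
If $g$ is continuous, convex, and nonincreasing on $[0,1]$, then every profile has a $g$-stable lottery.
\end{lemma}

\begin{proof}
For lotteries $p$ and $q$, let $F(p,q)=\frac1n\sum_v\sum_c q(c)\,g(r_v(c;p))$. This function is continuous, convex in $p$, and linear in $q$. By the minimax theorem,
\[
\min_p\max_q F(p,q)=\max_q\min_p F(p,q)\le\max_q F(q,q).
\]
Fix $q$ and $v$. Listing the candidates in the order $\succ_v$ divides $[0,1]$ into consecutive intervals of lengths $q(c)$, and $r_v(c;q)$ is the right endpoint of the interval of $c$. As $g$ is nonincreasing, $\sum_c q(c)\,g(r_v(c;q))\le\int_0^1 g$. Hence $F(q,q)\le\int_0^1g$, and any minimizing $p$ satisfies~\eqref{eq:stable}.
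\end{proof}

The second lemma bounds $g_1$ and $g_2$ from below by expressions that are affine in the challenger's utility. This lets us average over voters and challengers.

\begin{lemma}[Linearization]
\label{lem:linearize}
For every lottery $p$, voter $v$, and candidate $c$,
\[
g_1\big(r_v(c;p)\big)\ge\frac{u_v(c)}{\eta+u_v(p)}
\qquad\text{and}\qquad
g_2\big(r_v(c;p)\big)\ge u_v(c)-\frac{u_v(p)}{\tau}.
\]
\end{lemma}

\begin{proof}
Let $r=r_v(c;p)$. With probability at least $r$, a draw from $p$ is worth at least $u_v(c)$ to $v$. Utilities are nonnegative, so $r\,u_v(c)\le u_v(p)$. Together with $u_v(c)\le1$, this gives $(\eta+r)u_v(c)\le\eta+u_v(p)$, which is the first inequality. For the second, multiply $1\le r/\tau+g_2(r)$ by $u_v(c)$ to get $u_v(c)\le u_v(p)/\tau+g_2(r)$.
\end{proof}

The third lemma says that $p_1$ recovers the welfare guarantee of the anchor up to a logarithmic factor, simultaneously for all consistent embeddings.

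\begin{lemma}[Welfare Floor]
\label{lem:floor}
If $p_1$ is $g_1$-stable, then $\Util(p_1)\ge\dfrac{\tau^2}{2}=\dfrac1{4d\ln(2d)}$.
\end{lemma}

\begin{proof}
We have $\int_0^1g_1=\ln(1+1/\eta)=2\ln(2d)$. By~\eqref{eq:stable} and Lemma~\ref{lem:linearize},
\[
\frac1n\sum_v\frac{u_v(c)}{\eta+u_v(p_1)}\le2\ln(2d)\qquad\text{for every }c\in C.
\]
Average this inequality over $c$ drawn from the anchor $\lambda$, and use $u_v(\lambda)\ge1/d$. With Jensen's inequality, we obtain
\[
\frac1{\eta+\Util(p_1)}\le\frac1n\sum_v\frac1{\eta+u_v(p_1)}\le2d\ln(2d)=\frac1{\tau^2}.
\]
Therefore $\Util(p_1)\ge\tau^2-\eta$. Finally, $\ln z\le z/e$ gives $4d\ln(2d)\le8d^2/e\le3d^2\le4d^2-1$, which says that $\eta\le\tau^2/2$.
\end{proof}

As in~\citep{ebadian2024,ge2026}, a welfare floor can absorb the additive error of a second stable lottery.

\begin{theorem}
\label{thm:rl}
The distortion of \RL{} is at most $\sqrt{8d\ln(2d)}$.
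\end{theorem}

\begin{proof}
Let $c$ be any candidate. Since $\int_0^1g_2=\tau/2$, Lemma~\ref{lem:linearize} and the stability of $p_2$ give
\[
\Util(c)\le\frac{\Util(p_2)}\tau+\frac\tau2.
\]
By Lemma~\ref{lem:floor}, $\tau/2\le\Util(p_1)/\tau$. Hence
\[
\Util(c)\le\frac{\Util(p_1)+\Util(p_2)}{\tau}=\frac2\tau\,\Util\Big(\frac{p_1+p_2}2\Big),
\]
and $2/\tau=\sqrt{8d\ln(2d)}$.
\end{proof}

\section{A Lower Bound for Randomized Ordinal Rules}

The logarithm in Theorem~\ref{thm:rl} comes from integrating $1/r$ over $\Theta(\log d)$ scales. We now build a profile on which every one of these scales matters.

\begin{theorem}
\label{thm:rand-lb}
For $d\ge12$, every ordinal rule has distortion at least $\frac1{18}\sqrt{d\,\lfloor\log_4(d/3)\rfloor}$.
\end{theorem}

\begin{proof}
Set
\[
L=\lfloor\log_4(d/3)\rfloor\ge1,\qquad N=4^L,\qquad M=\sqrt{NL}=2^L\sqrt L,\qquad R=\lceil M\rceil.
\]
Then $d/12<N\le d/3$, and $2\le M\le R\le N$. For $0\le j\le L$, let $w_j=2^{L+j}$, so that $w_L=N$. Divide $X=\{0,\dots,N-1\}$ into consecutive intervals of length $w_j$, and let $I_j(\gamma)$ be the one containing $\gamma$. Every $I_j(\gamma)$ is a union of intervals of the form $I_0(\cdot)$.

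\paragraph{The profile.}
There are candidates $z_1,\dots,z_R$, and candidates $c_{h,\alpha}$ for $h\in\mathbb{Z}_L$ and $\alpha\in X$. We call $\{c_{h,\alpha}:\alpha\in X\}$ \emph{group $h$}. There is one voter for each triple $(k,t,\gamma)\in\{1,\dots,R\}\times\mathbb{Z}_L\times X$. She ranks $z_k$ first, then the blocks $B_1,\dots,B_L$ in this order, where
\[
B_j=\{c_{t+j,\alpha}:\alpha\in I_j(\gamma)\},
\]
and then all other candidates. The orders within the blocks and among the other candidates are fixed arbitrarily.

Let $p$ be the output of the rule on this profile, and let $P_h$ be the probability it gives to group $h$. Choose $k^*$ with $p(z_{k^*})\le1/R$. Since $\sum_{h}\sum_{i=0}^{L-1}2^{-i}P_{h-i}\le2$, we can also choose $h^*\in\mathbb{Z}_L$ with
\begin{equation}
\label{eq:hstar}
\sum_{i=0}^{L-1}2^{-i}P_{h^*-i}\le\frac2L.
\end{equation}

\paragraph{The embedding.}
Partition the candidates into \emph{parts} as follows. Each $z_k$ is a part by itself, and so is each member of group $h^*$. Every other group $h$ is divided into the $2^L$ parts $\{c_{h,\alpha}:\alpha\in I_0(\gamma)\}$. The number of parts is
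\[
R+N+(L-1)2^L\le3N\le d.
\]
Give each part its own vertex of $\Delta_d$, and place all its members there.

A voter with $k=k^*$ is placed at the vertex of $z_{k^*}$. Now consider a voter $(k,t,\gamma)$ with $k\ne k^*$. Her \emph{depth} is the unique $j\in\{1,\dots,L\}$ with $t+j=h^*$ in $\mathbb{Z}_L$. The set
\[
Q=\{z_k\}\cup B_1\cup\dots\cup B_j
\]
is an initial segment of her ranking and a union of parts. Her vector is the average of the vertices of these parts. Her utility is then constant on $Q$ and zero elsewhere. The block $B_j$ lies in group $h^*$ and so consists of $w_j$ parts, which makes the constant at most $1/w_j$.

All voter vectors lie in the convex hull of the candidate vectors, and the profile is consistent with this embedding.

\paragraph{Welfare.}
For a uniformly random voter, $k$, $t$, and $\gamma$ are independent. Given $k\ne k^*$, the depth is uniform on $\{1,\dots,L\}$ and independent of $\gamma$. Only voters who rank $z_k$ first value it. Thus $\Util(z_{k^*})=1/R$, and for $k\ne k^*$,
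\[
\Util(z_k)\le\frac1{RL}\sum_{j=1}^L\frac1{w_j}\le\frac1{RL2^L}\le\frac1{RM}.
\]
Next fix $0\le i<L$ and $\alpha\in X$. The blocks $B_1,\dots,B_j$ of a voter of depth $j$ lie in groups $h^*-j+1,\dots,h^*$, respectively. She therefore values $c_{h^*-i,\alpha}$ only if $j>i$ and $\alpha\in I_{j-i}(\gamma)$. The latter holds for a fraction $w_{j-i}/N$ of the values of $\gamma$. Hence
\[
\Util(c_{h^*-i,\alpha})\le\frac1L\sum_{j=i+1}^L\frac{w_{j-i}}N\cdot\frac1{w_j}\le\frac{2^{-i}}N.
\]
Combining these bounds with~\eqref{eq:hstar} gives
\[
\Util(p)\le\frac1{R^2}+\frac1{RM}+\frac2{NL}
=\frac1R\Big(\frac1R+\frac1M+\frac{2R}{M^2}\Big)\le\frac1R\cdot\frac5M,
\]
where the last step uses $M\le R\le M+1\le3M/2$. The distortion is thus at least $\Util(z_{k^*})/\Util(p)\ge M/5$, and $M/5>\frac15\sqrt{dL/12}>\frac1{18}\sqrt{dL}$.
\end{proof}

The instance has only $O(d\log d)$ candidates. It also satisfies $\Util(p)\le5/(NL)$, so the welfare floor in Lemma~\ref{lem:floor} is optimal up to a constant.

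\section{\CC{} and \RS}

A deterministic ordinal rule must name one candidate who is acceptable under every consistent embedding. Plurality fails to do so, since its distortion grows with $\min(n,m)$ even for fixed $d$~\citep{ge2026}. We first isolate the one consequence of low dimension that our rules need. Throughout this section, $\theta=1/(4d^2)$.

\begin{lemma}[Hidden Classes]
\label{lem:classes}
For every embedding and consistent profile, the voters can be partitioned into at most $d$ classes such that $u_v(\tp(w))\ge\theta$ whenever $v$ and $w$ are in the same class.
\end{lemma}

\begin{proof}
Fix $v$, and write $\y=\y_v$ and $\mathbf{t}=\x_{\tp(v)}$. By Lemma~\ref{lem:anchor},
\[
\frac1d\le\sum_i y_it_i\le\sum_i\min(y_i,t_i)\,(y_i+t_i)\le2\max_i\min(y_i,t_i).
\]
So there is a coordinate $i$ in which both $\y_v$ and $\x_{\tp(v)}$ are at least $1/(2d)$. Put $v$ in class $i$. If $v$ and $w$ are both in class $i$, then coordinate $i$ alone contributes at least $\theta$ to $\langle\y_v,\x_{\tp(w)}\rangle$.
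\end{proof}

Say that a voter $v$ is \emph{satisfied} with $a$ if $u_v(a)\ge\theta$. The next lemma shows that $\kappa(a)$, which depends only on the rankings, bounds the number of such voters from below.

\begin{lemma}
\label{lem:cover}
If $a$ is some voter's first choice, then the voters satisfied with $a$ form an $a$-cover.
\end{lemma}

\begin{proof}
Voters with first choice $a$ are satisfied by Lemma~\ref{lem:anchor}. Let $v_1,\dots,v_d$ be an $a$-chain, and let $v_{d+1}$ be any voter with first choice $a$. Then $a\succeq_{v_s}\tp(v_t)$ for all $1\le s<t\le d+1$. Some two positions $s<t$ hold voters of the same class. For these positions, $s\le d$ and $u_{v_s}(a)\ge u_{v_s}(\tp(v_t))\ge\theta$.
\end{proof}

It remains to show that some candidate has no small cover. We find chains with the doubling argument familiar from union by size.

\begin{lemma}[Knockout]
\label{lem:knockout}
Every set $I$ of more than $2^{d-1}$ voters contains a voter $w$ such that $I\setminus\{w\}$ contains a $\tp(w)$-chain.
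\end{lemma}

\begin{proof}
Give each member of $I$ weight $1$. While at least two members remain, remove a member $v$ of least weight. Transfer her weight to another remaining member, chosen so that $v$ ranks that member's first choice at least as high as the first choice of any other remaining member.

Let $w$ be the last member, whose weight is $|I|>2^{d-1}$. A transfer at most doubles the weight of the recipient, so $w$ received at least $d$ transfers. Let $v_1,\dots,v_d$ be the senders of the first $d$ of them, in order. If $s<t$, then $v_t$ was still present when $v_s$ chose $w$. Hence $\tp(w)\succeq_{v_s}\tp(v_t)$.
\end{proof}

\begin{theorem}
\label{thm:cc}
The distortion of \CC{} is at most $d^2\,2^{d+2}$.
\end{theorem}

\begin{proof}
Let $a$ be the winner, and put $\kappa=\kappa(a)$. For each voter $w$, choose a smallest $\tp(w)$-cover $H_w$. Then $w\in H_w$ and $|H_w|\le\kappa$. Form an undirected graph on $V$ by joining each $w$ to all members of $H_w\setminus\{w\}$. It has at most $n(\kappa-1)$ edges, and so its average degree is at most $2\kappa-2$.

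By Tur\'an's theorem, a graph with $n$ vertices and average degree $\delta$ has an independent set of size at least $n/(\delta+1)$~\citep{alon2016}. Our graph therefore has an independent set $I$ with $|I|>n/(2\kappa)$.

Suppose that $|I|>2^{d-1}$. Lemma~\ref{lem:knockout} gives a voter $w\in I$ and a $\tp(w)$-chain inside $I\setminus\{w\}$. The cover $H_w$ contains a member of this chain. That member is adjacent to $w$, contradicting independence.

Thus $n/(2\kappa)<2^{d-1}$, that is, $\kappa>n2^{-d}$. By Lemma~\ref{lem:cover}, at least $\kappa$ voters are satisfied with $a$ in every consistent embedding. Therefore $\Util(a)>2^{-d}\theta=1/(d^22^{d+2})$.
\end{proof}

Computing $\kappa(a)$ is a hitting set problem. In contrast, \RS{} needs only polynomially many arithmetic operations. The price is a larger base in the guarantee.

\begin{theorem}
\label{thm:rs}
The distortion of \RS{} is at most $4d^2e^{d+1}$.
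\end{theorem}

\begin{proof}
Let $q$ be the distribution of the first choice of a random voter. For a fixed $v$, divide $[0,1]$ into intervals as in the proof of Lemma~\ref{lem:stable}. Then $\rho_v(c)$ is the left endpoint of the interval of $c$, so
\[
\sum_c\frac{q(c)}{\varepsilon+\rho_v(c)}\ge\int_0^1\frac{dr}{\varepsilon+r}=\ln(1+1/\varepsilon)>d+1.
\]
Averaging over $v$ shows that the winner $a$ has $S(a)>d+1$.

Fix a consistent embedding and the classes of Lemma~\ref{lem:classes}. Suppose that a voter $v$ in class $A$ is not satisfied with $a$. Then $u_v(\tp(w))\ge\theta>u_v(a)$ for all $w\in A$, and so $\rho_v(a)\ge|A|/n$. Such a voter contributes at most $1/|A|$ to $S(a)$. The unsatisfied voters thus contribute at most $1$ per class, and at most $d$ in total.

The satisfied voters must contribute more than $1$, and each contributes at most $1/(n\varepsilon)$. There are therefore more than $n\varepsilon$ of them, which gives $\Util(a)>\varepsilon\theta$.
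\end{proof}

\section{A Lower Bound for Deterministic Ordinal Rules}

The factor $2^d$ in Theorem~\ref{thm:cc} is unavoidable. On a profile with the structure of a binary tree, each additional dimension lets the adversary halve the set of voters who value the winner.

\begin{theorem}
\label{thm:det-lb}
For $d\ge2$, every deterministic ordinal rule has distortion at least $d\,2^{d-2}$.
\end{theorem}

\begin{proof}
There is one voter and one candidate for each binary string of length $d-1$. Voter $\sigma$ ranks the candidates by the length of their longest common prefix with $\sigma$, longest first, with ties broken in a fixed way. Let $a$ be the winner.

For $1\le j\le d-1$, let $A_j$ be the set of strings that first differ from $a$ in position $j$. Place all voters and candidates of $A_j$ at $\e_j$. Place candidate $a$ at $\e_d$ and voter $a$ at $(1/d,\dots,1/d)$. Every vertex holds a candidate, so this is an embedding.

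For $\sigma\in A_j$, the set $A_j$ consists exactly of the strings that agree with $\sigma$ in the first $j$ positions. It is therefore an initial segment of the ranking of $\sigma$, who has utility $1$ on it and $0$ elsewhere. Voter $a$ has utility $1/d$ for every candidate. Hence the profile is consistent.

Only voter $a$ values the winner, so $\Util(a)=1/(d\,2^{d-1})$. Half of the voters lie in $A_1$, so each candidate in $A_1$ has welfare at least $1/2$. The ratio is at least $d\,2^{d-2}$.
\end{proof}

\section{Discussion}

Low dimension is enough to bound distortion, even for a deterministic rule that never sees the representation. The quality of the bound depends sharply on what else the rule has. Either randomization or the candidate vectors suffices for a polynomial guarantee, and with neither the guarantee is exponential. Three questions remain.

\begin{openq}
Is the optimal distortion of deterministic ordinal rules $\Theta(d\,2^d)$?
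\end{openq}

Lemma~\ref{lem:classes} guarantees a satisfied voter utility of order $1/d^2$, whereas the one voter who values the winner in Theorem~\ref{thm:det-lb} has utility $1/d$. This accounts for the remaining gap. We also do not know whether a polynomial-time rule can attain the base $2$.

\begin{openq}
What can an ordinal rule guarantee when it is not told $d$?
\end{openq}

Our three new ordinal rules use $d$ as a parameter, as does the $O(d)$ rule of \citet{ge2026}. \RD{} does not, so Theorem~\ref{thm:rd} shows that $d^{3/2}$ is achievable in all dimensions simultaneously.

\begin{openq}
What are the optimal bounds under other normalizations?
\end{openq}

\citet{ge2026} also consider nonnegative vectors of Euclidean norm $1$, with each voter in the cone spanned by the candidates. Theorem~\ref{thm:rl} holds there too. Its proof needs only that utilities lie in $[0,1]$ and that some lottery gives every voter at least $1/d$. To find that lottery, scale all vectors down into $\Delta_d$ and apply Lemma~\ref{lem:anchor}; undoing the scaling can only increase utilities. Our lower-bound proofs, however, are specific to the simplex.

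\appendix

\section{Theorems~\ref{thm:rand-lb} and~\ref{thm:det-lb} Without Ties}
\label{app:ties}

The two constructions use voters who are indifferent among many candidates, as the model permits. A constant number of extra dimensions removes all indifferences.

\begin{proposition}
Consider only embeddings in which each voter has distinct utilities for distinct candidates. For $d\ge14$, the bound of Theorem~\ref{thm:rand-lb} still holds with $d-2$ in place of $d$. For $d\ge5$, every deterministic ordinal rule still has distortion at least $2^{d-5}$.
\end{proposition}

\begin{proof}
\emph{Randomized rules.}
Use the construction of Theorem~\ref{thm:rand-lb} in dimension $d-2$. Define a \emph{cell} to be a singleton $\{z_k\}$ or a set $\{c_{h,\alpha}:\alpha\in I_0(\gamma)\}$, for any $h$. Blocks are unions of cells. We may therefore choose the profile so that every voter lists each cell consecutively, in increasing order of $\alpha$. Let $(\x_c,\y_v)$ be the embedding constructed against the output of the rule. Each voter's utility in it is constant on every cell.

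Different cells occupy disjoint sets of vertices. Hence each voter $v$ has a vector $\y'_v\in\conv\{\x_c\}$ for which $\langle\y'_v,\x_c\rangle$ is constant on cells and strictly decreases from one cell to the next along her ranking. For $\delta\in(0,1)$, write
\[
(1-\delta)\y_v+\delta\y'_v=\sum_c\mu_v(c)\x_c
\]
for a lottery $\mu_v$. Choose numbers $s_c\in(1/2,1)$ that strictly decrease with $\alpha$ inside each cell. For $\zeta\in(0,1)$, set
\[
\tilde\x_c=\big((1-\zeta)\x_c,\ \zeta s_c,\ \zeta(1-s_c)\big)\in\Delta_d,
\qquad
\tilde\y_v=\sum_c\mu_v(c)\tilde\x_c.
\]
With $\bar s_v=\sum_c\mu_v(c)s_c>1/2$, the new utilities are
\[
(1-\zeta)^2\big\langle(1-\delta)\y_v+\delta\y'_v,\ \x_c\big\rangle+\zeta^2\big((2\bar s_v-1)s_c+1-\bar s_v\big).
\]
The first term is constant within cells and strictly orders the cells as $v$ does. The second strictly orders the members of each cell as $v$ does. For fixed $\delta$ and small enough $\zeta$, the utilities thus strictly decrease along every ranking. They converge to the original utilities as $\delta,\zeta\to0$, which proves the first claim.

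\medskip
\noindent\emph{Deterministic rules.}
Take one voter and one candidate for each binary string of length $D=d-4$. Let $\varphi(\sigma)=\sum_{j=1}^D\sigma_j4^{-j}\in[0,1/3]$. Voter $\sigma$ ranks the candidates $c$ in increasing order of $|\varphi(\sigma)-\varphi(c)|$. This order is strict: comparing base-$4$ digits shows that $\varphi(c)+\varphi(c')=2\varphi(\sigma)$ forces $c=c'=\sigma$. Strings that first differ in position $j$ are at distance between $\frac23 4^{-j}$ and $\frac43 4^{-j}$, so candidates with longer common prefixes are ranked higher.

Let $a$ be the winner. Define $\mathbf{b}(\sigma)\in\Delta_{D+1}$ to be $\e_j$ if $\sigma$ first differs from $a$ in position $j$, and $\e_{D+1}$ if $\sigma=a$. Define $\boldsymbol\psi(\sigma)\in\Delta_3$ to have coordinates $\frac13\big(1+\cos(\varphi(\sigma)+2\pi\ell/3)\big)$ for $\ell=0,1,2$. Place both voter $\sigma$ and candidate $\sigma$ at $\big((1-\delta)\mathbf{b}(\sigma),\,\delta\boldsymbol\psi(\sigma)\big)\in\Delta_d$, where $\delta\in(0,1)$. Then
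\[
u_\sigma(c)=(1-\delta)^2\,\mathbf{1}[\mathbf{b}(\sigma)=\mathbf{b}(c)]+\delta^2\Big(\frac13+\frac16\cos\big(\varphi(\sigma)-\varphi(c)\big)\Big).
\]
Along the ranking of $\sigma$, the first term is nonincreasing and the second is strictly decreasing. As $\delta\to0$, the welfare of $a$ tends to $2^{-D}$, while that of any candidate differing from $a$ in the first position tends to $1/2$. The distortion is therefore at least $2^{D-1}=2^{d-5}$.
\end{proof}

\end{document}
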